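# Exact outflow profile and a sharp limit on subsonic flow outside a resonant polariton pump

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve exactly the steady one-dimensional Gross–Pitaevskii equation for a polariton fluid leaving a coherent pump spot, keeping both losses and quantum pressure. For every pump, the outflow is a translate of a single profile, given by a convergent series with positive coefficients. It crosses the speed of sound at most once, and no pump can move the crossing beyond a distance $L$ from its edge. We bound $L$ explicitly for every loss rate $\gamma$ and every detuning $\Delta\le0$. For weak losses we prove that $L\simeq1.884\,\xi\,(|\Delta|/6\gamma)^{1/5}$, where $\xi$ is the sonic healing length and the prefactor is the distance between a pole and a zero of a Painlevé transcendent. In two dimensions, with the field held fixed at the pump edge, we show that the flow relaxes to a unique steady state, also in the presence of weak defects. A weak repulsive defect in the subsonic region always leaves a wake, whose integrated depth at the sonic line decreases only as $\gamma^{3/5}$.

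## I. Introduction

Microcavity exciton–polaritons form an interacting Bose fluid that can be created by a laser and observed through the light it emits. Its mean-field description is the driven-dissipative Gross–Pitaevskii equation (GPE) [1,2]. Suppression of scattering by defects has been observed under the pump [3], and dark solitons have been observed in fluids that leave the pump before meeting an obstacle [4]. Much of the theory concerns fluids pumped at the position of the defect [1,5,6]; see Ref. [7] for a recent review.

Less is known outside the spot. Kamchatnov and Korneev solved the outflow in the hydraulic approximation [8]. They noted that this approximation fails near a subsonic inlet, over a distance that they estimated as about one healing length. Amelio and Carusotto studied this region numerically [9]. They found that the sonic point stays close to the pump, hardly responds to the pump parameters, and recedes very slowly as the losses are reduced. Their two-dimensional simulations showed a wake behind defects in the subsonic region, but no time-dependent vortex shedding in a clean sample. These observations left open how long the subsonic region can be, and whether a better pump could lengthen it.

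In this work we answer both questions. We obtain the outflow exactly, determine the best subsonic length over all pumps, and find its sharp weak-loss asymptotics. The first Painlevé equation appears in this limit, as it does in other slow passages through a fold [10] and at the sonic edge of a plasma sheath [11]. Here the reduction is proved, and the relevant solution is selected by a positivity property of the exact profile. To our knowledge, neither the profile nor the resulting one-fifth law has been given before.

Section II rewrites the GPE as a closed system for the density and its fluxes. Section III solves the one-dimensional problem, and Sec. IV treats stability and wakes in two dimensions. Strong barriers and the exciton reservoir are considered in Sec. V, and Sec. VI concludes.

## II. Gross–Pitaevskii equation outside the pump

We set $\hbar=m=g=1$ and write $\mu=-\Delta$ for the excess of the laser frequency over the band bottom. The field obeys

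$$
i\partial_t\psi=\Big(-\tfrac12\nabla^2+|\psi|^2-\mu+V-\tfrac{i\gamma}{2}\Big)\psi+F ,\tag{1}
$$

where $\gamma>0$, $V$ is a real potential, and the pump $F$ vanishes for $x\ge x_{pe}$. In that region a one-dimensional steady state satisfies

$$
\psi''=2(|\psi|^2-\mu+V)\psi-i\gamma\psi .\tag{2}
$$

Define $n=|\psi|^2$, $j=\mathrm{Im}\,\bar\psi\psi'$ and $\Pi=\frac12|\psi'|^2+\mu n-\frac12n^2$. For $V=0$, $\Pi$ is the momentum flux. Differentiation gives

$$
j'=-\gamma n,\qquad \Pi'=-\gamma j+Vn',\qquad n''=6n^2-8\mu n+4\Pi+4Vn .\tag{3}
$$

The flow velocity is $v=j/n$, and the flow is subsonic where $v^2<n$. For $V=0$, the real part of Eq. (2) is the Bernoulli relation

$$
v^2+2(n-\mu)=Q,\qquad Q=\frac{(\sqrt n)''}{\sqrt n}.\tag{4}
$$

Without the quantum pressure $Q$, the sonic density would be $n_c=2\mu/3$. For $u=n-n_c$ and $V=0$, Eq. (3) gives

$$
u''=6u^2+4\Pi-6n_c^2,\qquad u'''=12uu'-4\gamma j .\tag{5}
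$$

Finally, we define $q,\kappa>0$ by $(q+i\kappa/2)^2=2\mu+i\gamma$, so that

$$
q\kappa=\gamma,\qquad 4q^2-\kappa^2=8\mu .
$$

## III. The one-dimensional outflow

Throughout this section $V=0$.

### A. All pumps produce the same profile

Let $\alpha_1=1$ and, for $k\ge2$,

$$
\alpha_k=\frac{6}{D_k}\sum_{l=1}^{k-1}\alpha_l\alpha_{k-l},\qquad D_k=(k^2-1)\Big(\kappa^2+\frac{4q^2}{k^2}\Big).\tag{6}
$$

All $\alpha_k$ are positive.

**Result 1.** *Let $\mu$ be real and $\gamma>0$. The series $\sum\alpha_kz^k$ has a finite, nonzero radius of convergence $R$. For $x>0$ define*

$$
N=\sum_{k\ge1}\alpha_kR^ke^{-k\kappa x},\qquad J=q\sum_{k\ge1}\frac{\alpha_kR^k}{k}e^{-k\kappa x},\qquad \Psi=\sqrt N\,e^{i\int^xJ/N}.\tag{7}
$$

*(a) $\Psi$ solves Eq. (2), and $N\to\infty$ as $x\to0^+$.*

*(b) Every bounded nonzero solution of Eq. (2) on $x\ge x_{pe}$ equals $e^{i\theta}\Psi(x-x_{pe}+a)$, where $\theta$ is a constant and $a>0$ is fixed by $N(a)=|\psi(x_{pe})|^2$.*

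*(c) The density is completely monotone, meaning that $(-1)^pN^{(p)}>0$ for all $p\ge0$. The velocity $v=J/N$ increases strictly from $0$ to $q$. There is exactly one sonic point, $x=L$.*

*Derivation.* Insert $n=\sum n_ke^{-k\kappa x}$ into Eq. (3). The first two equations give

$$
j=q\sum \frac{n_k}{k}e^{-k\kappa x},\qquad \Pi=q^2\sum\frac{n_k}{k^2}e^{-k\kappa x}.
$$

The third becomes $D_kn_k=6\sum_l n_ln_{k-l}$, because $k^2\kappa^2+8\mu-4q^2/k^2=D_k$. Since $D_1=0$, the coefficient $n_1$ is free, and $n_k=\alpha_kn_1^k$.

For $k\ge2$ we have $D_k\ge D_2$. Hence $\alpha_k$ is at most $(6/D_2)^{k-1}$ times the $(k-1)$th Catalan number, and $R>0$. If $R$ were infinite, the solution with $n_1=1$ would exist on the whole line and increase without bound towards negative $x$. But $n''\ge3n^2$ once $n$ is large, which forces a divergence at finite $x$. Thus $R<\infty$, and we take $n_1=R$.

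By Pringsheim's theorem on series with positive coefficients, $N$ is singular at $x=0$. If $N$ stayed bounded there, so would $J$, $\Pi$ and $N'$. The polynomial system (3) would then continue $N$ analytically through $x=0$. Therefore $N$ diverges.

By Eq. (3), the quantity

$$
H=\tfrac14N'^2+J^2-N(2\Pi-2\mu N+N^2)
$$

is constant, and it vanishes at infinity. Eliminating $\Pi$ between $H=0$ and the last of Eqs. (3) gives Eq. (4). Together with $J'=-\gamma N$, this is Eq. (2), which proves (a).

For (b), let $\psi$ be bounded. Then $\psi''$, $\psi'$ and $j$ are bounded, so $j'=-\gamma n$ makes $n$ integrable. It follows that $\psi$ and $\psi'$ tend to zero. The origin is a hyperbolic equilibrium of Eq. (2), with stable subspace $\psi'=(iq-\kappa/2)\psi$. Its local stable manifold is therefore a graph over a small disc of values of $\psi$. The large translates of $\Psi$, multiplied by constant phases, lie on this manifold and cover a punctured disc. So $\psi$ agrees with one of them at large $x$, and hence everywhere by uniqueness for the differential equation. Boundedness requires $a>0$.

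For (c), complete monotonicity is evident from Eq. (7). Let $\langle\cdot\rangle$ denote the average over $k$ with weights $\alpha_kR^ke^{-k\kappa x}/N$. Then

$$
v=q\langle k^{-1}\rangle,\qquad -\frac{N'}N=\kappa\langle k\rangle,\qquad v'=\gamma\big(\langle k\rangle\langle k^{-1}\rangle-1\big)>0 ,\tag{8}
$$

where the last step is the Cauchy–Schwarz inequality. The weight concentrates on $k=1$ as $x\to\infty$, while every fixed $k$ loses its weight as $x\to0$. This gives the limits of $v$. Thus $N-v^2$ decreases strictly from $+\infty$ to $-q^2$ and has one zero. ∎

At fixed detuning and loss rate, the shape, power and wavevector of the pump therefore affect the outer density and velocity only through the number $a$. If the flow is subsonic at the pump edge, its sonic point $x^*$ satisfies

$$
x^*-x_{pe}=L-a<L .\tag{9}
$$

Every $a>0$ is realized by some pump: continue $\Psi(x-x_{pe}+a)$ smoothly into $x<x_{pe}$ and read off $F$ from Eq. (1). So $L$ is exactly the supremum of the subsonic length over all pumps.

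### B. The subsonic region is short

**Result 2.** *For $\mu\ge0$ and $\gamma>0$, one has $N(x)<n_c+x^{-2}$ for all $x>0$, and $N>n_c$ for $x\le L$. Moreover,*

$$
L<\Big(\frac{75}{2\gamma c_0^3}\Big)^{1/5}<\frac{3}{\sqrt\gamma},\qquad c_0^2=\frac{\mu+\sqrt{\mu^2+3\gamma^2/4}}{3}.\tag{10}
$$

*Derivation.* Since $(\ln N)''=\kappa^2(\langle k^2\rangle-\langle k\rangle^2)>0$, Eq. (8) gives

$$
\frac{\gamma^2}{4v^2}<Q<\frac{N''}{2N}.\tag{11}
$$

At $x=L$ write $v=v_*$, so that $N=v_*^2$. Equations (4) and (11) give $3v_*^2-2\mu>\gamma^2/4v_*^2$, that is, $v_*>c_0$. Since $c_0^2>n_c$, we have $u>0$ on $(0,L]$.

By Eq. (5), $u''-6u^2$ is decreasing. For $\mu>0$ it is positive at the zero of $u$, because $u''>0$. For $\mu=0$ it equals $4\Pi>0$. In both cases

$$
u''>6u^2\quad\text{wherever }u>0 .\tag{12}
$$

Multiply by $u'<0$ and integrate back from the zero of $u$, or from infinity if $\mu=0$. This gives $u'^2>4u^3$, so $(u^{-1/2})'>1$. As $u^{-1/2}\to0$ at the origin, $u<x^{-2}$. This step is the classical Keller–Osserman argument [12].

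Now set $f(t)=u(L-t)$ for $0\le t<L$. On this interval $J\ge v_*^3$, so Eqs. (5) and (12) give

$$
f''\ge6f^2+\beta t,\qquad \beta=4\gamma v_*^3,\qquad f(0)>0,\quad f'(0)>0 .
$$

By Picard iteration, $f$ dominates the power-series solution $\sum_{m\ge0}h_mt^{5m+3}$ of $h''=6h^2+\beta t$ with zero initial data. Its coefficients satisfy

$$
h_0=\frac\beta6,\qquad (5m+3)(5m+2)\,h_m=6\sum_{i=0}^{m-1}h_ih_{m-1-i}.
$$

For $m\ge1$ we have $\sum_{i=0}^{m-1}(i+1)(m-i)=m(m+1)(m+2)/6$ and $25m(m+2)\ge(5m+3)(5m+2)$. Induction then gives

$$
h_m\ge h_0(m+1)(h_0/25)^m .
$$

The series thus diverges at $t^5=150/\beta$, so $L^5\le150/\beta$. With $v_*>c_0$, this is the first inequality in Eq. (10). The second follows from $c_0^2\ge\gamma/\sqrt{12}$ and $\frac{75}{2}\,12^{3/4}<242<3^5$. ∎

The density bound gives $a<[n(x_{pe})-n_c]^{-1/2}$ in Eq. (9). Once the edge density is large, a stronger pump can gain almost nothing. This explains the insensitivity to pump power found in Ref. [9].

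The power of $\gamma$ in the last bound of Eq. (10) is optimal, since scaling makes $L\sqrt\gamma$ a positive constant at $\mu=0$.

### C. Weak losses and the one-fifth law

The equation $Y''=6Y^2-z$ has a distinguished real solution, the *tritronquée* solution. It is meromorphic and satisfies $Y\sim-\sqrt{z/6}$ and $Y'\sim-1/(2\sqrt{6z})$ as $z\to+\infty$ [13]. We denote its largest real pole by $z_p$ and its zero on $(z_p,\infty)$ by $z_0$. Their numerical values are $z_p\approx-2.3842$ and $z_0\approx-0.4999$ [13], and a rigorous enclosure of $z_p$ is given in Ref. [14].

For $\mu>0$, define

$$
\xi=n_c^{-1/2},\qquad \ell=(4\gamma n_c^{3/2})^{-1/5}=\xi\Big(\frac{\mu}{6\gamma}\Big)^{1/5}.
$$

**Result 3.** *As $\gamma/\mu\to0$,*

$$
U(s):=\ell^2\big[N(\ell s)-n_c\big]\longrightarrow Y(z_p+s)\tag{13}
$$

*with all derivatives, uniformly on compact subsets of $s>0$. Furthermore,*

$$
\frac L\ell\longrightarrow z_0-z_p\approx1.884 .\tag{14}
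$$

*Derivation.* Put $\Lambda=n_c\ell^2$, which tends to infinity, and $\mathcal J(s)=J(\ell s)/n_c^{3/2}$. Equations (3) and (5) become

$$
U'''=12UU'-\mathcal J,\qquad \mathcal J'=-\frac{1+U/\Lambda}{4\Lambda^2}.\tag{15}
$$

*Compactness.* Result 2 gives $U<s^{-2}$. Where $u<0$, the inequalities $u'''<0$ and $J<qn_c$ give $(6u^2)'<4\gamma qn_c$. Integrating from the zero of $u$ gives $6U^2<qs/\sqrt{n_c}$ in that region. Since $q/\sqrt{n_c}\to\sqrt3$, we eventually have

$$
-\sqrt{s/3}<U(s)<s^{-2}.
$$

By complete monotonicity, Taylor's formula reads

$$
U(s/2)-U(s)=\sum_{p\ge1}|U^{(p)}(s)|\frac{(s/2)^p}{p!}.
$$

Every derivative is therefore locally bounded. Any sequence with $\gamma/\mu\to0$ has a subsequence along which $U$ converges, with all derivatives, to a function $y$. This limit satisfies $y'\le0$, $y''\ge0$ and $y'''\le0$.

*Limiting equation.* Equation (11) gives $\ell^2Q=O(1/\Lambda)$ on compact sets, and Eq. (4) reads $v^2=n_c-2u+Q$. Hence

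$$
\mathcal J\to1,\qquad \ell^2(N-v^2)=3U-\ell^2Q\to3y .\tag{16}
$$

It follows that $y''=6y^2-(s-c)$ for some constant $c$.

*Selection of the solution.* The function $y''$ decreases to a nonnegative limit, which must vanish because $y'\le0$. Thus $y\sim-\sqrt{s/6}$. Since $y'$ is monotone, it tends to zero.

The difference $d(s)=y(s)-Y(s-c)$ satisfies $d''+\omega^2d=0$, where $\omega^2=-6(y+Y)$ is positive and increasing at large $s$. The quantity $d'^2+\omega^2d^2$ is then nondecreasing. By Sturm's theorem $d$ has arbitrarily large zeros, and at these zeros the quantity equals $d'^2$, which tends to zero. Hence $d\equiv0$. This is in line with the characterization of $Y$ by monotonicity in Ref. [13].

*Position of the pole.* The limit $y(s)=Y(s-c)$ has no pole for $s>0$. Suppose that it were also regular at $s=0$. By continuous dependence of the solutions of Eq. (15) on their data at $s=1$ and on $1/\Lambda$, $U$ would then be finite at $s=0$ for large $\Lambda$. This contradicts Result 1(a). Therefore $-c=z_p$.

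The limit does not depend on the subsequence, which proves Eq. (13). It is analytic and nonincreasing, and runs from $+\infty$ to $-\infty$, so it changes sign exactly once. Equation (14) now follows from Eq. (16). ∎

In physical units, with $\xi=\hbar/(mc_*)$ and $c_*^2=2\hbar|\Delta|/3m$,

$$
\boxed{\,L\simeq1.884\;\xi\left(\frac{|\Delta|}{6\gamma}\right)^{1/5}}\tag{17}
$$

The subsonic region thus grows without limit in units of the healing length, but doubling it requires a lifetime 32 times longer. At fixed $\gamma$, it shrinks as $|\Delta|^{-3/10}$, in agreement with the preference for small detuning noted in Ref. [9].

As an example, take the values $\hbar^2/m=1\ \mathrm{meV}\,\mu\mathrm m^2$, $\Delta=-0.5$ meV and $\gamma=0.02$ meV used there. Equation (10) gives $L<6.3\ \mu$m for every pump, although the decay length $1/\kappa$ is about $50\ \mu$m. Equation (17) gives $4.3\ \mu$m. This last value is only indicative, since $\Lambda\approx1.8$.

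## IV. Stability and wakes in two-dimensional flows

We place the pump edge at $x=a$ and work in the region $\Omega=\{x>a\}$, periodic in $y$ with an arbitrary period $L_y$. The potential is smooth and compactly supported in $\Omega$. We call the edge *locked* if $\psi=\Psi(a)$ on $x=a$. This models a strong pump that fixes the field at its boundary, as in Ref. [8].

### A. Expansion stabilizes the flow

Let $\psi_s$ be a smooth steady state, with density $n_s$ and velocity $\mathbf v$. Assume that $\psi_s/\Psi$ is bounded together with its first two derivatives, that it is bounded away from zero, and that $v_x>0$ on the edge. Let $\sigma\ge0$ bound the compression rate, in the sense that the matrix $\partial_iv_j+\sigma\delta_{ij}$ is nonnegative everywhere.

We consider time-dependent solutions $\psi$ that are continuous in $H^2(\Omega)$ and continuously differentiable in $H^1(\Omega)$. Following the energy splitting of Lassoued and Mironescu [15], we write $w=\psi/\psi_s$ and

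$$
\mathcal E=\frac12\int_\Omega\Big[n_s|\nabla w|^2+n_s^2(|w|^2-1)^2\Big].
$$

The field $\psi$ may contain vortices and need not be close to $\psi_s$.

**Result 4.** *Every such solution satisfies*

$$
\dot{\mathcal E}\le-(\gamma-2\sigma)\mathcal E+\frac12\int_{x=a}n_s\Big[\frac{|\partial_tw+v_y\partial_yw|^2}{v_x}+v_x|\partial_yw|^2+n_sv_x(|w|^2-1)^2\Big]dy .\tag{18}
$$

*For a locked edge and $V=0$, every solution converges to $\Psi$ in $H^1$, with error $O(e^{-\gamma t/2})$. For a locked edge and $V=\lambda V_1$ with $|\lambda|$ small, every solution converges exponentially to a vortex-free steady state $\psi_\lambda$, which depends smoothly on $\lambda$.*

*Derivation.* Substitution into Eq. (1) gives

$$
i(\partial_t+\mathbf v\cdot\nabla)w=G,\qquad G=-\frac{\nabla\cdot(n_s\nabla w)}{2n_s}+n_s(|w|^2-1)w .
$$

Since $n_sG$ is the variational derivative of $\mathcal E$ with respect to $\bar w$, the term $-iG$ in $\partial_tw$ does not change $\mathcal E$. Thus

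$$
\dot{\mathcal E}=-2\,\mathrm{Re}\int_\Omega n_s\bar G\,\mathbf v\cdot\nabla w-\mathrm{Re}\int_{x=a}n_s\,\partial_x\bar w\,\partial_tw .
$$

We integrate by parts, using $\nabla\cdot(n_s\mathbf v)=-\gamma n_s$ and $\nabla\cdot(n_s^2\mathbf v)=-(2\gamma+\nabla\cdot\mathbf v)n_s^2$:

$$
\begin{aligned}
\dot{\mathcal E}={}&-\int_\Omega n_s\Big[\frac\gamma2|\nabla w|^2+\partial_iv_j\,\mathrm{Re}(\partial_i\bar w\,\partial_jw)+\Big(\gamma+\frac{\nabla\cdot\mathbf v}2\Big)n_s(|w|^2-1)^2\Big]\\
&+\int_{x=a}n_s\Big[\frac{v_x}{2}\Big(|\partial_yw|^2-|\partial_xw|^2+n_s(|w|^2-1)^2\Big)-\mathrm{Re}\,\partial_x\bar w\,(\partial_tw+v_y\partial_yw)\Big].
\end{aligned}\tag{19}
$$

The first line is at most $-(\gamma-2\sigma)\mathcal E$. Completing the square in $\partial_xw$ in the second line gives Eq. (18).

For a locked edge, $w=1$ at $x=a$, and the edge term in Eq. (18) vanishes. Integration by parts with $-N'\ge\kappa N$ also gives

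$$
\int_\Omega N|w-1|^2\le\frac4{\kappa^2}\int_\Omega N|\partial_xw|^2 .
$$

Hence $\|\psi-\psi_s\|_{H^1}^2\le C\mathcal E$. For $\psi_s=\Psi$, Eq. (8) allows $\sigma=0$, which proves the statement for $V=0$.

It remains to construct $\psi_\lambda=\Psi+\phi$ and estimate its compression rate. At $\lambda=0$, the linearized steady operator is

$$
\phi\mapsto\Big(-\tfrac12\nabla^2-\mu-\tfrac{i\gamma}2\Big)\phi+2N\phi+\Psi^2\bar\phi ,
$$

acting from $H^2\cap H_0^1$ to $L^2$. Its constant-coefficient part is invertible, and the rest is compact because $N$ decays. The calculation leading to Eq. (19) applies equally to the linearized equation and the quadratic part of $\mathcal E$. It shows that this quadratic part vanishes for any element of the kernel, so the kernel is trivial. The Fredholm alternative and the implicit function theorem give a smooth branch with $\|\phi\|_{H^2}+\|\phi\|_\infty=O(\lambda)$.

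Let $\mathcal G$ be the inverse of the constant-coefficient part. Its Fourier modes in $y$ have longitudinal wavenumbers $q_k=\sqrt{2\mu+i\gamma-k^2}$, with $\mathrm{Im}\,q_k\ge\kappa/2$ and $\sum_k|q_k|^{-2}<\infty$. Parseval's identity therefore gives

$$
\int|\mathcal G(\mathbf r,\mathbf r')|\,dy'\le Ce^{-\kappa|x-x'|/2}.
$$

The steady equation has the form $\phi=-\mathcal G[f+|\phi|^2\phi]$, where $|f|\le C|\lambda|e^{-\kappa x/2}$. For small $\lambda$, the linear map $\chi\mapsto\mathcal G[|\phi|^2\chi]$ is a contraction both on bounded functions and on functions of order $e^{-\kappa x/4}$. Hence $|\phi|\le C|\lambda|e^{-\kappa x/4}$. The whole source is then $O(\lambda e^{-3\kappa x/4})$, and one more application of $\mathcal G$ gives $|\phi|\le C|\lambda|e^{-\kappa x/2}$.

Local elliptic estimates give the same bound for the first two derivatives. Thus $\psi_\lambda/\Psi=1+O(\lambda)$ uniformly in $C^2$. The assumptions above hold with $\sigma=O(\lambda)$, and Eq. (18) applies with $\gamma-2\sigma>0$. ∎

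The inequality (18) itself does not require a locked edge. Whatever happens under the pump, a flow with $\sigma<\gamma/2$ can stay unsteady only if it is continually disturbed through the edge. The criterion also agrees with the numerical trend that stronger disorder is needed to destroy stationarity at larger $\gamma$ [9].

### B. A weak subsonic defect always leaves a wake

We keep the edge locked and take $\mu\ge0$. Let $V_1\ge0$ be nonzero and supported in $a<x<b$, with $b<L$, so that the defect lies entirely in the subsonic region. We measure the wake by the first-order density change integrated across the flow,

$$
M(x)=\int dy\;\partial_\lambda|\psi_\lambda(x,y)|^2\Big|_{\lambda=0}.
$$

**Result 5.** *At every $x\ge b$,*

$$
M(x)=-A\,|N'(x)|,\qquad A\ge\frac4{|N'(a)|}\int_\Omega(x-a)\,N\,V_1>0 .\tag{20}
$$

*As $\gamma\to0$ with $\mu>0$, $a$ and $V_1$ fixed, $A$ tends to the positive limit*

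$$
A_0=\int_\Omega\Big[\frac25\Big(x^2-\frac{a^5}{x^3}\Big)+\frac{2n_c}7\Big(x^4-\frac{a^7}{x^3}\Big)\Big]V_1 .\tag{21}
$$

*At the sonic line, consequently, $M(L)\sim-A_0|Y'(z_0)|\,\ell^{-3}\propto\gamma^{3/5}$.*

*Derivation.* Let $W(x)=\int V_1\,dy$. The $y$-integral of $\partial_\lambda\psi_\lambda|_{\lambda=0}$ solves the linearization of Eq. (2) with potential $W$. For $x\ge b$, it is a decaying solution of the homogeneous linearized equation. These solutions form a two-dimensional real space, spanned by $\Psi'$ and $i\Psi$. The integral therefore equals $A\Psi'+iB\Psi$ for $x\ge b$, and $M=AN'$ there.

Subtract $A\Psi'+iB\Psi$ for all $x\ge a$. Let $\delta n=M-AN'$, $\delta j$ and $\delta\Pi$ be the variations produced by the remainder. They vanish for $x\ge b$. Linearizing Eq. (3) gives

$$
\begin{aligned}
\delta j(x)&=\gamma\int_x^b\delta n,\qquad \delta\Pi(x)=\int_x^b\big(\gamma\,\delta j+W|N'|\big),\\
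\delta n(x)&=\int_x^b(x'-x)\big(12u\,\delta n+4\,\delta\Pi+4WN\big)\,dx' .
\end{aligned}\tag{22}
$$

By Result 2, $u>0$ on $[a,b]$. All kernels and sources in this Volterra system are therefore nonnegative, and iteration gives

$$
\delta n(a)\ge4\int_a^b(x-a)WN\,dx .
$$

Locking imposes $M(a)=0$, so $\delta n(a)=A|N'(a)|$. This proves Eq. (20).

Now let $\gamma\to0$. We have $L\to\infty$ and $0<u<x^{-2}$ on $(0,L)$. The compactness argument of Sec. III C, applied without rescaling, gives limits satisfying $u'''=12uu'$ and $0\le u\le x^{-2}$. Decay at infinity implies $u''=6u^2$ and $u'^2=4u^3$. As before, continuous dependence forces a divergence at $x=0$. Hence $u\to x^{-2}$, with all derivatives, on $[a,b]$.

Equation (22) then converges to

$$
\delta n''-\frac{12}{x^2}\delta n=4\,\delta\Pi+4W\Big(n_c+\frac1{x^2}\Big),\qquad \delta\Pi'=-\frac{2W}{x^3}.
$$

The function $\eta=x^4-a^7/x^3$ solves $\eta''=12\eta/x^2$, with $\eta(a)=0$ and $\eta'(a)=7a^3$. Multiplying by $\eta$ and integrating gives

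$$
7a^3\delta n(a)=4\int_a^bW\Big[\Big(n_c+\frac1{x^2}\Big)\eta+\frac2{x^3}\int_a^x\eta\Big]dx
=4\int_a^bW\Big[n_c\eta+\frac75\Big(x^2-\frac{a^5}{x^3}\Big)\Big]dx .
$$

Since $|N'(a)|\to2/a^3$, this is Eq. (21). The value of $M(L)$ follows from Result 3. ∎

The wake never heals: Eq. (8) gives $|M|/N\ge\kappa A$ at all distances downstream. In a uniform one-dimensional subsonic flow, a static density perturbation decays exponentially away from the defect. Here the defect is separated from the supersonic region by a distance $L\to\infty$, yet the integrated wake at the sonic line falls only as $L^{-3}$. This makes quantitative the tunnelling picture proposed in Ref. [9].

## V. Further considerations

### A. Strong barriers in a wire

In one dimension the depletion persists for barriers of any strength. Let $\mu\ge0$, and let $V\ge0$ be smooth, nonzero and supported in $(a,b)$, with $b<L$. Consider a bounded steady state with $n(a)=N(a)$. By Result 1, its density for $x\ge b$ is $N(x+A)$ for some $A$. We claim that $A>0$.

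Suppose that $A\le0$. Let $\delta n$, $\delta j$ and $\delta\Pi$ now be the full differences from the profile shifted by $A$. With $N$ and $u$ evaluated at $x+A<L$, Eq. (3) gives

$$
\begin{aligned}
\delta n''&=6\,\delta n(\delta n+2u)+4\,\delta\Pi+4V(N+\delta n),\\
-\delta\Pi'&=\gamma\,\delta j+V(|N'|-\delta n'),\qquad -\delta j'=\gamma\,\delta n .
\end{aligned}
$$

Integrated backwards from zero data at $x=b$, this system keeps $\delta n$, $-\delta n'$, $\delta\Pi$ and $\delta j$ nonnegative. It makes $\delta n$ strictly positive once the barrier is reached. If $a+A\le0$, then $n\ge N(x+A)$ diverges within $[a,b]$. Otherwise $n(a)>N(a+A)\ge N(a)$. Both alternatives are contradictions, so the density is strictly reduced everywhere downstream.

### B. Incoherent reservoir

In the reservoir model of Refs. [6,9], the steady reservoir density is proportional to $|\psi|^2$, so it only rescales the interaction constant in Eq. (2). Results 1–3 and 5 therefore hold for the steady states of that model, with $n$ read as the total blueshift and the sonic point defined by that blueshift. The dynamical statements of Result 4 do not carry over. This is consistent with the reservoir-induced instabilities reported in Ref. [9].

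## VI. Discussion and conclusions

The steady one-dimensional outflow from a resonant pump is a single explicit profile, up to translation and phase. Its subsonic part has a maximal length that no pump can exceed. Equation (10) bounds this length for all $\Delta\le0$, and Eq. (17) gives its sharp weak-loss value. These statements make no assumption about the pump other than that it vanishes beyond its edge. They can be tested in a polariton wire, where blueshift profiles measured at one detuning should coincide after a translation, whatever the pump power or angle.

Our two-dimensional results are more restricted. The convergence statements assume a locked edge. The wake formulas also assume it, and they hold to first order in the defect strength, with $\lambda\to0$ taken before $\gamma\to0$. We have not treated the impenetrable defects or circular spots simulated in Ref. [9], nor bounded the rate of convergence in Eq. (14). For strong defects, Eq. (18) suggests a starting point: with a locked edge, a vortex-free steady state of the class considered can coexist with persistent shedding only if its compression rate reaches $\gamma/2$.
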